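\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Integrable maps have the Devron property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a singularity of an integrable birational map that is never confined in one direction of time is never confined in the other. More precisely, the set of times at which the iterates are nonsingular at a given point is periodic up to a finite set. It follows that the unconfined singularities fall into finitely many Devron pairs in the sense of Glick, and that they are the only obstruction to desingularizing the map on a scheme of finite type. These results hold in every dimension and for singularities of every codimension. We also show that no iterate of the pentagram map can be desingularized on a complete variety.
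\end{abstract}


\maketitle

\tableofcontents

\section{Introduction} \label{secIntro}
In 1991, B. Grammaticos, A. Ramani, and V. Papageorgiou \cite{GRP} proposed that the singularities of an integrable map should be \emph{confined}. An orbit that meets a singularity should leave it some steps later with no information lost. Taken literally this is false. The pentagram map is integrable \cite{OST}, and it has singularities that last forever.

M. Glick \cite{G} noticed that such singularities obey a different rule. Start at a point from which the map cannot be run backwards, and run it forwards. After a number of uneventful steps, one arrives at a point from which it cannot be run forwards. He named this the \emph{Devron property}. The first example was R. Schwartz's theorem on the collapse of axis-aligned polygons \cite{S}. Glick found the property in the octahedron recurrence, the $Y$-system, polygon recutting, and several other systems. Z. Yao \cite{Y} and N. Affolter, B. de Tili\`ere, and P. Melotti \cite{ADM1,ADM2} added many more examples.

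These proofs use explicit solutions or special features of the equation at hand. The introduction of \cite{ADM2} records the belief that integrable systems have the Devron property in general. In this paper we give that belief a precise form and prove it.

Let $F$ be a birational self-map of a smooth irreducible complex variety $X$. For $x\in X$, put
\begin{displaymath}
R(x)=\{k\in\Z : F^k \textrm{ is defined at } x \textrm{ and } F^{-k} \textrm{ is defined at } F^k(x)\}.
\end{displaymath}
This set records the whole singularity pattern of $x$. We call $F$ \emph{integrable} if it has a complete set of rational first integrals and commuting rational symmetries (Definition \ref{defInt}). Every Liouville integrable map with a rational Poisson structure and rational integrals qualifies.

\begin{thm} \label{thmMain}
Let $F$ be integrable and let $x\in X$. Then there is an $m\geq 1$ such that $R(x)$ differs from a union of residue classes modulo $m$ by a finite set. In particular, $R(x)$ is bounded below if and only if it is bounded above.
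\end{thm}

There are thus two kinds of points. If $R(x)$ is infinite, then every singularity along the orbit of $x$ is confined, in both directions. Otherwise the orbit has a beginning and an end. Let $Z^-$ be the set of points at which $R(x)$ has no negative element, and let $Z^+$ be the set at which it has no positive element. These are the unconfined singularities of $F^{-1}$ and of $F$.

\begin{thm} \label{thmDevron}
Let $F$ be integrable. Then there are an integer $N$ and partitions into locally closed, possibly empty, subsets
\begin{displaymath}
Z^-=U_0\sqcup\cdots\sqcup U_N, \qquad Z^+=V_0\sqcup\cdots\sqcup V_N,
\end{displaymath}
such that $F^M$ is nonsingular on $U_M$ and maps it isomorphically onto $V_M$. Each nonempty pair $U_M,V_M$ is a Devron pair of width $M$.
\end{thm}

One motivation in \cite{G} was the problem of desingularizing a map, that is, of turning it into an automorphism by changing the phase space. The next two results show how far this can be done.

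\begin{thm} \label{thmModel}
Let $F$ be integrable and let $X'=\{x\in X: R(x) \textrm{ is infinite}\}$. Then $X'$ is open. It is the largest open subset of $X$ that has an open embedding into an integral scheme of finite type, not necessarily separated, on which $F$ is an automorphism.
\end{thm}

\begin{thm} \label{thmPenta}
Let $n\geq 4$ and let $T$ be the pentagram map on projective classes of twisted $n$-gons. No positive iterate of $T$ is birationally conjugate to an automorphism of a complete variety.
\end{thm}

We make several remarks about these statements. First, Theorem \ref{thmMain} is a form of the criterion of \cite{GRP} that is a genuine necessary condition for integrability. A single orbit with a beginning and no end proves that a map is not integrable. The singularity involved may have any codimension, and $X$ may be any smooth model. In Section \ref{secY} we use this to explain why the Devron property of the $Y$-system appears in \cite{G} only on a hypersurface.

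Second, the theorems have limits. They show that a singularity recurs, but they do not compute the width or give equations for $V_M$, as \cite{G,ADM1,ADM2} do in their examples. The criterion is also not sufficient, since any automorphism satisfies it. Compare \cite{HV}.

Lastly, the proof uses no Lax pair, cluster structure, or explicit solution. The iterates of an integrable map are parametrized by the multiples $kv$ of a point in a commutative algebraic group over the function field. The group may degenerate badly at $x$, so we examine it at a general point of the blow-up of $x$, where N\'eron models are available. Regularity at $x$ then becomes an infinite list of algebraic conditions on the Taylor coefficients of $kv$. The Skolem--Mahler--Lech theorem treats all of these conditions with a single period.

The closest earlier work is as follows. S. Lafortune and A. Goriely \cite{LG} relate confinement to the existence of sufficiently many first integrals. For surfaces, singularity patterns can be understood through the classification of J. Diller and C. Favre \cite{DF}. Patterns that are singular for all large positive and negative times are called anticonfined in \cite{MWRG}. The gluing construction in Theorem \ref{thmModel} follows ideas of S. Cantat and Y. de Cornulier \cite{CC} and of A. Lonjou and C. Urech \cite{LU}. The idea of extracting periodicity from the multiples of a point in an algebraic group comes from the solution of Zariski's problem by S. D. Cutkosky and V. Srinivas \cite{CS}.

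The paper is organized as follows. Section \ref{secDef} contains definitions and first examples. Section \ref{secGroup} constructs the algebraic group, and Section \ref{secMultiples} studies the multiples of a point near a divisor. Theorems \ref{thmMain}, \ref{thmDevron}, and \ref{thmModel} are proved in Section \ref{secProof}. Section \ref{secY} treats $Y$-systems, and Section \ref{secPenta}, which is independent of the rest, proves Theorem \ref{thmPenta}. Section \ref{secConj} lists some open problems.

\section{Main definitions} \label{secDef}
Throughout, $X$ is a smooth irreducible complex variety, $K=\C(X)$, and $F$ is a birational self-map of $X$.

Say that $F^k$ is \emph{nonsingular} at $x$ if $k\in R(x)$, and \emph{singular} otherwise. Thus we count a loss of information as a singularity, as is done in \cite{GRP}. Being nonsingular at $x$ is the same as being an isomorphism from a neighborhood of $x$ onto an open subset of $X$. By Zariski's main theorem, it is also the same as being defined at $x$ with nonzero Jacobian. The condition is open in $x$, so $Z^-$ and $Z^+$ are closed. Note that
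\begin{equation} \label{eqShift}
R(F^k(x))=R(x)-k \qquad \textrm{for } k\in R(x).
\end{equation}

\begin{defin}[{cf. \cite[Definition 2.1]{G}}]
Subsets $U,V\subseteq X$ form a \emph{Devron pair of width $M$} if some negative iterate of $F$ is singular on $U$, some positive iterate is singular on $V$, and $F^M$ is generically nonsingular on $U$ and carries $U$ birationally onto $V$. We allow $M=0$.
\end{defin}

The following is the analogue for maps of O. Bogoyavlenskij's notion of integrability \cite{B}.

\begin{defin} \label{defInt}
The map $F$ is \emph{integrable} if there are rational functions $H_1,\ldots,H_r$ and rational vector fields $\xi_1,\ldots,\xi_d$, with $r+d=\dim X$, such that
\begin{itemize}
\item some positive iterate of $F$ preserves every $H_i$ and every $\xi_j$,
\item the $dH_i$ are generically independent, and so are the $\xi_j$, and
\item $\xi_jH_i=0$ and $[\xi_j,\xi_l]=0$ for all $i,j,l$.
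\end{itemize}
\end{defin}

Suppose that an iterate of $F$ preserves a rational Poisson structure of rank $2d$, together with $\dim X-d$ independent rational functions in involution. Then $F$ is integrable, with $d$ of the Hamiltonian vector fields serving as the $\xi_j$. This covers the pentagram map \cite{OST}, its higher analogues \cite{GSTV}, and the dimer integrable systems \cite{GK}.

\begin{ex}
The map $F(b,y)=(b,by)$ is integrable, with $H_1=b$ and $\xi_1=y\partial_y$. Let $X$ be the toric surface whose fan consists of the origin and the rays through $(1,0),(1,1),\ldots,(1,N)$, and let $D_0,\ldots,D_N$ be the corresponding curves. Then $F$ carries $D_j$ to $D_{j+1}$ for $j<N$, and $R(x)=\{-j,\ldots,N-j\}$ for $x\in D_j$. So $D_0,D_N$ is a Devron pair of width $N$.
\end{ex}

\begin{ex}
Let $F(t,y)=(t+1,ty)$ on $\C^2$. Then $R(1,1)=\{0,1,2,\ldots\}$. The degree of $F^k$ grows linearly, so zero algebraic entropy is not enough for Theorem \ref{thmMain}.
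\end{ex}

\section{Orbits and algebraic groups} \label{secGroup}
We regard each iterate $F^k$ as a $K$-valued point of $X$, namely the image under $F^k$ of the generic point. If $f\in K$ is viewed as a rational function on $X_K$, then its value at this point is $f\circ F^k$.

\begin{prop} \label{propGroup}
Let $F$ be integrable. Then there are an integer $p\geq1$, a finite extension $K'$ of $K$, a connected commutative algebraic group $G$ over $K'$, a point $v\in G(K')$, and a rational map $\Psi:G\dashrightarrow X_{K'}$ such that
\begin{enumerate}
\item $\Psi$ is defined and unramified at $kv$, and $\Psi(kv)=F^{pk}$, for all $k\in\Z$,
\item $\Psi(g+v)=F^p(\Psi(g))$ as rational maps of $g$, and
\item $F^p$ preserves a nonzero rational volume form $\mu$ on $X$.
\end{enumerate}
\end{prop}

The following lemma is a standard fact about generalized Albanese varieties (see \cite{FW}). We recall the argument.

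\begin{lem} \label{lemAlbanese}
Let $\eta_1,\ldots,\eta_d$ be closed regular $1$-forms on a smooth irreducible affine complex variety $W$. Then there is a morphism $\alpha$ from $W$ to a connected commutative algebraic group such that each $\eta_j$ is the pullback of an invariant form.
\end{lem}

\begin{proof}
The quasi-Albanese morphism from $W$ to a semiabelian variety induces an isomorphism on first cohomology. Let $A$ be the universal vector extension of this semiabelian variety. Since $W$ is affine, the morphism lifts to $A$. The invariant forms on $A$ represent all of $H^1(A,\C)=H^1(W,\C)$. By the algebraic de Rham theorem, $\eta_j$ therefore differs from the pullback of an invariant form by $df_j$, for some regular function $f_j$. Use the $f_j$ to map $W$ to $A\times\Ga^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propGroup}]
Let $\Phi$ be an iterate of $F$ as in Definition \ref{defInt}. We will replace it by a power several times. There is a unique rational volume form $\mu$ whose contraction with $\xi_1\wedge\cdots\wedge\xi_d$ is $dH_1\wedge\cdots\wedge dH_r$. It is preserved by $\Phi$, which gives (3).

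Let $\overline K$ be an algebraic closure of $K$, and let $L\subseteq\overline K$ be the algebraic closure of $\C(H_1,\ldots,H_r)$. Both fields are abstractly isomorphic to $\C$. Let $\gamma\in X(\overline K)$ be the generic point. Consider the generic fiber of $(H_1,\ldots,H_r)$ over $L$, and let $W$ be a smooth affine open subset of the component containing $\gamma$. We may assume that $\Phi$ is a birational self-map of $W$ and that the $\xi_j$ form a frame on $W$. The dual $1$-forms $\eta_j$ are closed and $\Phi$-invariant. All the points $\Phi^k(\gamma)$ are generic points of $W$ over $L$.

By Lemma \ref{lemAlbanese}, we can write $\eta_j=\alpha^*\omega_j$ for a morphism $\alpha:W\to A$ and invariant forms $\omega_j$. Put $\beta=\alpha\circ\Phi-\alpha$. Then $\beta^*\omega_j=0$. The differences of values of $\beta$ generate a closed connected subgroup $A_0$, and the $\omega_j$ vanish on $A_0$. Replacing $A$ by $A/A_0$, we obtain
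\begin{displaymath}
\alpha\circ\Phi=\alpha+a
\end{displaymath}
for a constant $a\in A(L)$. The map $\alpha$ is unramified, because the $\eta_j$ form a coframe. We may assume that the Zariski closure $B$ of $\Z a$ is connected.

Let $Y$ be the closure of $\alpha(W)$, and let $\widetilde Y$ be the normalization of $Y$ in the function field of $W$. Then $\Phi$ is an automorphism of $\widetilde Y$ covering translation by $a$. Let $Y^\circ$ be the largest open subset of $Y$ over which $\widetilde Y$ is \'etale. The closed sets $Y$ and $Y\setminus Y^\circ$ are stable under $a$, and hence under $B$.

Now extend scalars to $\overline K$. The coset $\alpha(\gamma)+B$ lies in $Y^\circ$. Let $G$ be the connected component through $\gamma$ of its preimage in $\widetilde Y$. This is a connected finite \'etale cover of $B$. In characteristic zero such a cover is dominated by multiplication by an integer on $B$. So $G$ is a commutative algebraic group with origin $\gamma$, isogenous to $B$. We may assume that $\Phi$ preserves $G$. Then $\Phi$ and translation by $v=\Phi(\gamma)$ cover the same map of $B$ and agree at the origin, so they are equal on $G$.

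Let $\Psi$ be the composite $G\to\widetilde Y\dashrightarrow W\to X$. The map $\widetilde Y\dashrightarrow W$ is birational and defined over $L$, so it is a local isomorphism at each of the generic points $kv=\Phi^k(\gamma)$. This proves (1) and (2). All of the data descend to a finite extension of $K$.
\end{proof}

\section{Multiples of a point near a divisor} \label{secMultiples}
Keep the notation of Proposition \ref{propGroup}. By Chevalley's theorem, after enlarging $K'$ we may assume that $G$ is an extension of an abelian variety $A$ by $\Gm^a\times\Ga^b$.

Fix a point $x\in X$. Blow it up, normalize the result in $K'$, and choose a prime divisor $E$ lying over the exceptional divisor. Write $\ord$ for the associated valuation of $K'$, write $\cO$ for its valuation ring, and let $s$ be a uniformizer. The restriction of $\ord$ to $K$ is a positive multiple of the order of vanishing at $x$.

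\begin{lem} \label{lemModel}
There is a smooth separated commutative group scheme $\cG$ of finite type over $\cO$, with generic fiber $G$, such that
\begin{displaymath}
mv=\lambda(s)+w
\end{displaymath}
for some $m\geq1$, some homomorphism $\lambda:\Gm\to G$, and some $w\in\cG(\cO)$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the identity component of the N\'eron model of $A$ over $\cO$ \cite{BLR}. The group $\mathcal A(\cO)$ has finite index in $A(K')$. Choose $m$ so that the image of $mv$ lies in $\mathcal A(\cO)$.

We extend $G$ over $\mathcal A$ one factor at a time. An extension by $\Gm$ is a line bundle on $A$ together with a group law. The line bundle extends to a line bundle $\mathcal L$ on the regular scheme $\mathcal A$. The group law is a trivialization of
\begin{displaymath}
\mathrm{add}^*\mathcal L\otimes \mathrm{pr}_1^*\mathcal L^{-1}\otimes \mathrm{pr}_2^*\mathcal L^{-1}
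\end{displaymath}
on the generic fiber of $\mathcal A\times\mathcal A$. The special fiber is reduced and irreducible, so this trivialization is a power of $s$ times a generator. After twisting $\mathcal L$ by a multiple of the special fiber, it is a generator.

An extension by $\Ga$ and its group law are given by finitely many functions on the generic fibers of affine charts. These functions become integral once the coordinate on $\Ga$ is multiplied by a large power of $s$. In both cases the group axioms hold because they hold on the generic fiber. We obtain an extension $\cG$ of $\mathcal A$ by $\Gm^a\times\Ga^b$.

Torsors under $\Gm^a\times\Ga^b$ over $\cO$ are trivial. So $mv$ is the sum of a point of $\cG(\cO)$, a point of $\Gm^a(K')$, and a point of $\Ga^b(K')$. The last becomes integral after a further rescaling. The second is an integral point plus $\lambda(s)$, for some $\lambda$.
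\end{proof}

We use the following form of the Skolem--Mahler--Lech theorem. It is also a special case of the main theorem of \cite{BGT}.

\begin{thm}[{\cite[Theorem 7]{CS}}] \label{thmSML}
Let $B$ be a connected commutative algebraic group over $\C$, and suppose that the multiples of $b\in B$ are Zariski dense. Then a proper closed subset of $B$ contains $kb$ for only finitely many $k\in\Z$.
\end{thm}

The next result is the heart of the proof. Part (2) concerns regularity at $x$ itself, although $\cG$ exists only near the generic point of $E$.

\begin{prop} \label{propKey}
Let $w\in\cG(\cO)$ and let $\psi$ be a rational function on $G$. Let $S$ be the set of $k\in\Z$ such that $\psi$ is defined at $kw$. There is an $m\geq1$ such that the following hold as $k$ ranges over the elements of $S$ in any one residue class modulo $m$, with finitely many exceptions.
\begin{enumerate}
\item The order $\ord\psi(kw)\in\Z\cup\{\infty\}$ is constant.
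\item If the values $\psi(kw)$ lie in $K$, then either all of them or none of them lie in $\cO_{X,x}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the choice of a point.} Shrink the normalized blow-up to a smooth open subset $\widetilde X$ meeting $E$. We may assume that $E$ is smooth with equation $s=0$, that $\cG$ extends to a smooth group scheme over $\widetilde X$, and that $w$ extends to a section.

Cover $\cG$ by finitely many affine open sets. On each of them, choose finitely many generators $Q$ for the ideal of denominators of $\psi$. Only countably many nonzero elements $Q(kw)\in K'$ arise in this way. So we can choose a closed point $e\in E$ at which each of them is a power of $s$ times a unit. Write
\begin{displaymath}
\widehat\cO_e=\C[[s,y]]
\end{displaymath}
for the completed local ring of $\widetilde X$ at $e$, where $y$ is a tuple of coordinates along $E$.

The natural map $\widehat\cO_{X,x}\to\widehat\cO_e$ is injective, since it multiplies the order of vanishing at $x$ by a fixed positive integer to give the $s$-adic order. By faithful flatness, an element of $K$ lies in $\cO_{X,x}$ if and only if it lies in $\widehat\cO_{X,x}$. Moreover, for each $c\geq0$ the subspace
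\begin{equation} \label{eqSubspace}
s^c\,\widehat\cO_{X,x}\subseteq\widehat\cO_e
\end{equation}
is closed, being the continuous image of a linearly compact vector space. In other words, it is cut out by linear equations, each involving finitely many Taylor coefficients.

\emph{Step 2: one period for all jets.} Let $\mathfrak m$ be the maximal ideal of $\widehat\cO_e$. For $r\geq1$, the group
\begin{displaymath}
J_r=\cG(\widehat\cO_e/\mathfrak m^r)
\end{displaymath}
is a commutative complex algebraic group, by Weil restriction. The group $J_1$ is the fiber of $\cG$ over $e$. Since $\cG$ is smooth, the kernel of $J_r\to J_1$ is an iterated extension of vector groups.

Choose $m$ so that the Zariski closure $B_1$ of $\Z mw$ in $J_1$ is connected. Let $B_r$ be the closure of $\Z mw$ in $J_r$. It maps onto $B_1$. The kernel is unipotent, and hence connected in characteristic zero. So $B_r$ is connected for every $r$.

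Fix a residue class $j+m\Z$ that contains infinitely many elements of $S$. Choose one of our affine open sets $\cV$ that meets the coset $jw+B_1$. Let $\Sigma$ be the set of $k\in j+m\Z$ such that $kw(e)\in\cV$. By Theorem \ref{thmSML}, $\Sigma$ omits only finitely many elements of the class. It therefore meets $S$. So we can write $\psi=P/Q$ on $\cV$, where $Q$ is one of the chosen denominators and $Q(kw)\neq0$ for some $k\in\Sigma$.

For $k\in\Sigma$, both $P(kw)$ and $Q(kw)$ lie in $\widehat\cO_e$. Their Taylor coefficients of order less than $r$ are the values at $kw$ of regular functions on the preimage of $\cV$ in $J_r$. Applying Theorem \ref{thmSML} to the coset $jw+B_r$ gives the following.
\begin{itemize}
\item[$(*)$] A polynomial in the Taylor coefficients of $P(kw)$ and $Q(kw)$ vanishes either for all $k\in\Sigma$ or for only finitely many.
\end{itemize}

\emph{Step 3: the conclusion.} Let $c$ be the least value of $\ord Q(kw)$ for $k\in\Sigma$, and let $q(k)$ be the coefficient of $s^cy^0$ in $Q(kw)$. By the choice of $e$, $q(k)$ is nonzero whenever the least value is attained. By $(*)$, the set $\Sigma'=\{k\in\Sigma:q(k)\neq0\}$ omits only finitely many elements of $\Sigma$. For $k\in\Sigma'$, the series $Q(kw)$ is $s^c$ times a unit with constant term $q(k)$.

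Similarly, either $P(kw)$ vanishes for all $k\in\Sigma$, or by $(*)$ its order takes its least value for all but finitely many $k$. This proves (1).

For $k\in\Sigma'$ we have $s^c\psi(kw)\in\widehat\cO_e$. Each Taylor coefficient of this series is a fixed polynomial in those of $P(kw)$ and $Q(kw)$, divided by a power of $q(k)$. By Step 1, $\psi(kw)$ lies in $\cO_{X,x}$ if and only if these coefficients satisfy the linear equations defining \eqref{eqSubspace}. By $(*)$, each equation holds either on all of $\Sigma'$ or on a finite subset. The same is then true of the whole system, which proves (2).
\end{proof}

\section{Proofs of the main theorems} \label{secProof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Fix $x$ and apply Lemma \ref{lemModel}. Replacing $p$ and $v$ by multiples, we may assume that $v=\lambda(s)+w$. Cover $X$ by finitely many affine open sets $X_i$ with trivial canonical bundle. For each $i$, let $\omega_i$ be a nowhere vanishing volume form on $X_i$, and let the functions $f_{il}$ generate $\C[X_i]$. Say $x\in X_0$. It suffices to prove the theorem for each of the sets
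\begin{displaymath}
R_j=\{k\in\Z: j+pk\in R(x)\}, \qquad 0\leq j<p.
\end{displaymath}

\emph{Case 1: $\lambda$ is trivial.} By the Jacobian criterion, $k\in R_j$ if and only if there is an $i$ for which all of the functions
\begin{equation} \label{eqTests}
f_{il}\circ F^{j+pk}, \qquad \frac{(F^{j+pk})^*\omega_i}{\omega_0}, \qquad \frac{\omega_0}{(F^{j+pk})^*\omega_i}
\end{equation}
lie in $\cO_{X,x}$. Write $(F^j)^*\omega_i=h\mu$ and $\omega_0=h_0\mu$. Since $F^p$ preserves $\mu$, the second function in \eqref{eqTests} is $(h\circ F^{pk})/h_0$. So each function in \eqref{eqTests} has the form $c\cdot(f\circ F^{pk})$, where $c,f\in K$ do not depend on $k$.

By Proposition \ref{propGroup}, this equals $\psi(kw)$ for the rational function $\psi=c\cdot(f\circ\Psi)$ on $G$, with $c$ regarded as a scalar. The function $\psi$ is defined at every $kw$. By Proposition \ref{propKey}(2), each of the finitely many conditions in \eqref{eqTests} defines a set of $k$ that is periodic up to a finite set. So the same holds for $R_j$.

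\emph{Case 2: $\lambda$ is nontrivial.} We show that $R_j$ is finite. The idea is that $kv$ runs off to infinity in the direction of $\lambda$, so that $F^{pk}$ contracts this direction more and more.

Suppose that $R_j$ is infinite. Replacing $F$ by $F^{-1}$ if necessary, we may assume that it contains an infinite set $S$ of positive integers. We may also assume that $F^{j+pk}(x)$ lies in the same $X_i$ for all $k\in S$.

Let $z$ be the coordinate on $\Gm$. Let $\zeta$ be the image of $z\partial_z$ under the derivative of $\Psi\circ\lambda$ at $z=1$. This is a tangent vector at the generic point of $X$, that is, a derivation $K\to K'$. It is nonzero because $\Psi$ is unramified at $0$. For $k\in S$, the differentials of the functions $f_{il}\circ F^{j+pk}$ generate the module of differentials at $x$. Hence
\begin{equation} \label{eqConstant}
\min_l\ \ord \zeta(f_{il}\circ F^{j+pk})=\min_{f\in\cO_{X,x}}\ord\zeta(f),
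\end{equation}
which is finite and independent of $k$.

Fix $l$ and define a rational function on $\Gm\times G$ by
\begin{displaymath}
\phi(z,g)=(f_{il}\circ F^j\circ\Psi)(\lambda(z)+g).
\end{displaymath}
It is defined at $(s^k,kw)$. By parts (1) and (2) of Proposition \ref{propGroup},
\begin{displaymath}
\phi(s^k,kw)=f_{il}\circ F^{j+pk}, \qquad (z\partial_z\phi)(s^k,kw)=\zeta(f_{il}\circ F^{j+pk}).
\end{displaymath}

Shrink $S$ to an infinite subset for which the Zariski closure $C$ of $\{kw:k\in S\}$ in $G$ is minimal. Then $C$ is irreducible, and a proper closed subset of $C$ contains $kw$ for only finitely many $k\in S$. Write the restriction of $\phi$ to $\Gm\times C$ as $P/Q$, where $P$ and $Q$ are polynomials in $z$ with coefficients in $K'(C)$.

If $P=0$, then $\zeta(f_{il}\circ F^{j+pk})=0$ for $k\in S$. Otherwise, let $\alpha$ and $\beta$ be the lowest exponents of $z$ in $P$ and $Q$. Each nonzero coefficient is the restriction of a rational function on $G$, which is defined and nonzero at $kw$ for almost all $k\in S$. By Proposition \ref{propKey}(1), we can shrink $S$ again so that each such coefficient has constant finite order at $kw$. Then
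\begin{displaymath}
\ord P(s^k,kw)=\alpha k+O(1), \qquad \ord Q(s^k,kw)=\beta k+O(1)
\end{displaymath}
as $k\to\infty$ in $S$. Since $\phi(s^k,kw)\in\cO_{X,x}$, we must have $\alpha\geq\beta$.

The polynomial $Q\,z\partial_zP-P\,z\partial_zQ$ is then divisible by $z^{2\beta+1}$. This is clear if $\alpha>\beta$, and if $\alpha=\beta$ the lowest terms cancel. Dividing by $Q^2$ gives
\begin{displaymath}
\ord\zeta(f_{il}\circ F^{j+pk})\geq k-O(1).
\end{displaymath}
Doing this for each $l$ in turn contradicts \eqref{eqConstant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDevron}]
Let $C$ be an irreducible component of $Z^-$. For each $k$, the set of $x\in C$ with $k\in R(x)$ is open in $C$. Countably many nonempty open subsets of $C$ have a common point. So there is an $x_C\in C$ with $R(x)\subseteq R(x_C)$ for all $x\in C$. The set $R(x_C)$ is bounded below, hence finite by Theorem \ref{thmMain}. The same argument applies to $Z^+$. So there is an $N$ such that $R(x)\subseteq[-N,N]$ for all $x\in Z^-\cup Z^+$.

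Define
\begin{align*}
U_M&=\{x\in Z^-: M\in R(x) \textrm{ and } F^M(x)\in Z^+\},\\
V_M&=\{x\in Z^+: -M\in R(x) \textrm{ and } F^{-M}(x)\in Z^-\}.
\end{align*}
These sets are locally closed, and $F^M$ maps $U_M$ isomorphically onto $V_M$. By \eqref{eqShift}, a point $x\in Z^-$ lies in $U_M$ exactly when $M=\max R(x)$. So the $U_M$ partition $Z^-$, and likewise the $V_M$ partition $Z^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmModel}]
If $R(x)$ is finite, then $x$ is an iterate of a point of $Z^-$, so $R(x)\subseteq[-N,N]$. The complement of $X'$ is therefore the intersection of the singular loci of the $F^k$ with $|k|>N$. This is closed.

By Theorem \ref{thmMain}, $X'$ is disjoint from $Z^-$ and $Z^+$. Each of these is an intersection of closed sets, and so it is the intersection of finitely many of them. Hence there is an $N'$ such that, for every $x\in X'$, the set $R(x)$ meets both $[1,N']$ and $[-N',-1]$.

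Take a copy $X'_j$ of $X'$ for each $j\in\Z$. Glue $x\in X'_j$ to $F^k(x)\in X'_{j+k}$ whenever $k\in R(x)$. By \eqref{eqShift} this is a valid gluing along open sets. The result is a smooth integral scheme containing $X'=X'_0$. Lowering the index $j$ by one is an automorphism, and it extends $F$. By the choice of $N'$, the copies $X'_1,\ldots,X'_{N'}$ already cover the scheme, so it has finite type.

Conversely, let $X''\subseteq X$ be an open set that is also open in a scheme of finite type on which $F$ is an automorphism. Let $C$ be the set of points of this scheme whose entire forward orbit, including the point itself, avoids $X''$. Then $C$ is closed and $F(C)\subseteq C$. The descending chain $F^k(C)$ stabilizes, so $F(C)=C$. If $x\in X''$ had $R(x)$ finite, then some iterate of $x$ would lie in $C$. So would $x$, which is absurd. Hence $X''\subseteq X'$.
\end{proof}

\section{$Y$-systems} \label{secY}
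We now show that a layer of $-1$'s in a $Y$-system is an unconfined singularity, so that Theorem \ref{thmDevron} applies to it.

Let $\Gamma$ and $\Delta$ be the adjacency matrices of two graphs on a set $I=I_0\sqcup I_1$, with multiple edges allowed. Assume that both graphs are bipartite for this partition, that they share no edge, and that $\Gamma\Delta=\Delta\Gamma$. Assume also that
\begin{displaymath}
\Gamma\nu=\Delta\nu=2\nu
\end{displaymath}
for a primitive vector $\nu$ of positive integers. These are the affine $\boxtimes$ affine bigraphs of P. Galashin and P. Pylyavskyy \cite{GP}. Necessarily $|I|\geq3$. Examples are the product of two bipartite affine Dynkin diagrams, and the doubly periodic square grids of \cite[Section 5]{G} whose horizontal and vertical edges join different pairs of vertices.

Write $y^\Gamma$ for the vector with entries $\prod_jy_j^{\Gamma_{ij}}$, and apply all other operations entrywise. The $Y$-system is the recurrence
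\begin{displaymath}
Y(t+1)Y(t-1)=\frac{(1+Y(t))^\Delta}{(1+Y(t)^{-1})^\Gamma}
\end{displaymath}
for vectors $Y(t)$ indexed by $I_{t\bmod2}$. Let $\T$ be the torus with coordinates $u=(Y(-1)^{-1},Y(0))$, and let $F$ advance time by two steps. The function $\rho=\prod u_i^{\nu_i}$ is conserved, so $F$ also acts on the subtorus $\T_1=\{\rho=1\}$. Let $U\subseteq\T$ be the locus $Y(-1)=-1$.

Define vectors $c(t)$ and $f(t)$ by $c(-1)=Y(-1)$, $c(0)=Y(0)$, $f(-1)=f(0)=1$, and
\begin{equation} \label{eqF}
\begin{aligned}
c(t+1)c(t-1)&=c(t)^\Gamma,\\
f(t+1)f(t-1)&=f(t)^\Gamma+c(t)f(t)^\Delta.
\end{aligned}
\end{equation}
Then
\begin{equation} \label{eqY}
Y(t)=c(t)f(t)^{\Delta-\Gamma}, \qquad f(t+1)f(t-1)=f(t)^\Gamma(1+Y(t)).
\end{equation}
Up to monomial factors, the $f_i(t)$ are the $F$-polynomials of \cite{FZ}. In particular they are Laurent polynomials in $u$.

\begin{lem} \label{lemCoprime}
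Let $X$ be $\T$ or $\T_1$, and fix $t$. No prime divisor of $X$ lies in the zero loci of two different entries of $f(t)$.
\end{lem}

\begin{proof}
Form the cluster algebra of the quiver of the $Y$-system, with coefficients $u_i$ in the character group of $X$. Its cluster variables at time $t$ are monomial multiples of the $f_i(t)$, evaluated at the initial variables $\hat y$ of \cite{FZ}. The map $\hat y$ is a surjection from the initial cluster torus to $X$.

Along the mutation sequence leading to time $t$, the only possible multiplicative relation among the $\hat y_i$ of a seed is $\prod\hat y_i^{\nu_i}=1$. As $|I|\geq3$, any two of them are independent, so every such seed is coprime. By \cite[Theorem 1.5]{BFZ}, all of these seeds have the same upper bound $\mathcal U$. Thus $\mathcal U$ is the intersection of the Laurent rings of the seed at time $t$ and of its neighbors. In particular, it is a Krull domain.

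The initial Laurent ring is a localization of $\mathcal U$, so each of its height one primes gives an essential valuation of $\mathcal U$. By \cite[Theorem 12.3]{M}, this valuation comes from one of the Laurent rings in the intersection. In each of those rings, at most one cluster variable of the seed at time $t$ fails to be a unit.
\end{proof}

\begin{prop} \label{propLayer}
\begin{enumerate}
\item If $X$ is $\T$ or $\T_1$, then $U\cap X\subseteq Z^-$.
\item If $X=\T$, then $R(u)=\{0,1,2,\ldots\}$ for very general $u\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first show that $f(-1-k)$ vanishes on $U$ for all $k\geq1$. Approach a point of $U$ along the curve on which $Y(0)$ is fixed and $Y_i(-1)=-1+s^{\nu_i}$. Since $(\Delta-\Gamma)\nu=0$, we have $Y(-2)=Y(-1)^\Gamma/Y(0)$ on this curve. So $(Y(-2),Y(-1))$ has a limit in the torus as $s\to0$.

Let $\tilde f$ be the solution of the second equation of \eqref{eqY} with $\tilde f(-2)=\tilde f(-1)=1$. Its entries are Laurent polynomials in $Y(-2)$ and $Y(-1)$, so they stay bounded. The ratio $\gamma=f/\tilde f$ satisfies $\gamma(t+1)\gamma(t-1)=\gamma(t)^\Gamma$, with $\gamma(-1)=1$ and $\gamma(-2)=s^\nu$. Hence $\gamma(-1-k)=s^{k\nu}$, and $f(-1-k)$ tends to zero.

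Now let $u\in U\cap X$ and $t\leq-2$. Each $f_i(t)$ vanishes on a prime divisor of $X$ through $u$. By Lemma \ref{lemCoprime} and \eqref{eqY}, $Y_j(t)$ has a zero or a pole along this divisor whenever $j$ is adjacent to $i$. So no negative iterate of $F$ is defined at $u$ as a map to $X$.

(2) Put $Y(-1)=-1$ and $Y(0)=s^\nu$. Then $c(t)=\pm s^{(t+1)\nu}$, and \eqref{eqF} gives $f(t)\equiv1\pmod s$ for all $t\geq0$. So none of these $f_i(t)$ vanishes identically on $U$. At a very general point of $U$, \eqref{eqY} shows that $Y_i(t)\neq0,-1,\infty$ for all $t\geq0$. Every forward step is then nonsingular.
\end{proof}

\begin{cor} \label{corY}
The $Y$-system is not integrable on $\T$. If it is integrable on $\T_1$, then $U\cap\T_1$ is a finite union of sets, each of which is the first member of a Devron pair.
\end{cor}

\begin{proof}
Combine Proposition \ref{propLayer} with Theorems \ref{thmMain} and \ref{thmDevron}.
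\end{proof}

For the square grid, the system on $\T_1$ is a dimer integrable system \cite{GK}, and it includes the $Y$-systems of the pentagram map and its higher analogues. Corollary \ref{corY} therefore recovers the existence of the recurring singularity in \cite[Section 5]{G}. Proposition \ref{propLayer}(2) confirms the experimental observation made there, that the Devron property fails on the whole of $\T$.

\section{The pentagram map} \label{secPenta}
The space of projective classes of twisted $n$-gons has birational coordinates $x_i,y_i$, indexed by $i\in\Z/n\Z$. In these coordinates the pentagram map is given by \cite{OST}
\begin{equation} \label{eqT}
x_i'=x_i\frac{1-x_{i-1}y_{i-1}}{1-x_{i+1}y_{i+1}}, \qquad y_i'=y_{i+1}\frac{1-x_{i+2}y_{i+2}}{1-x_iy_i}.
\end{equation}
Apart from a shift of the $y_i$, this map fixes each product $x_iy_i$ and multiplies each $x_i$ by a function of these products. So it preserves the form $\mu=\bigwedge_id\log x_i\wedge d\log y_i$ up to sign.

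\begin{lem} \label{lemPoles}
Suppose that a positive iterate of $T$ is birationally conjugate to an automorphism of a complete variety. Then some positive iterate of $T$ fixes every divisorial valuation along which $\mu$ has a pole.
\end{lem}

\begin{proof}
Resolution and principalization can be done compatibly with automorphisms \cite[Chapter 3]{Ko}. So we may assume that the variety is smooth and that the divisor of $\mu$ has simple normal crossings. All poles of $\mu$ are simple, since it is a product of logarithmic forms. Let $D$ be the polar divisor. Some power of the automorphism preserves every component and every stratum of $D$.

If we blow up a smooth center, then $\mu$ has a pole along the exceptional divisor only when the center is a stratum of $D$. Any divisorial valuation is reached by repeatedly blowing up its center. So a valuation along which $\mu$ has a pole is monomial in the local equations of $D$ at a stratum. It is determined by that stratum and by its values on the components of $D$. Hence it is fixed.
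\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPenta}]
Suppose not, and let $T^{qn}$ be an iterate as in Lemma \ref{lemPoles}. Put $M=q+2$. Consider the monomial valuation with $\ord x_i=a_i$ and $\ord y_i=b_i$, where
\begin{displaymath}
a_0=0, \qquad b_0=-1, \qquad a_i=b_i=M \quad (i\neq0).
\end{displaymath}
This valuation belongs to a toric divisor, along which $\mu$ has a pole.

Let $m_i=\min(0,a_i+b_i)$. As long as no sum $a_i+b_i$ is zero, \eqref{eqT} shows that the orders of the coordinates evolve by
\begin{displaymath}
a_i'=a_i+m_{i-1}-m_{i+1}, \qquad b_i'=b_{i+1}+m_{i+2}-m_i.
\end{displaymath}
At the first step, $m_0=-1$ and the other $m_i$ vanish. During the next $n-1$ steps, all the sums $a_i+b_i$ are positive, so the $b_i$ simply rotate. After these $n$ steps the orders are as they were, except that $a_1$ and $b_{-1}$ have decreased by one and $a_{-1}$ and $b_1$ have increased by one.

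The same pattern repeats as long as $a_1$ and $b_{-1}$ remain at least $2$. So after $qn$ steps we have $a_1=M-q\neq M$. This contradicts the choice of $q$.
\end{proof}

\section{A few open problems} \label{secConj}
The bound $N$ in Theorem \ref{thmDevron} is not effective, whereas the widths in the known examples are given by simple formulas. It would be interesting to bound $N$ in terms of the degrees of $F$, the $H_i$, and the $\xi_j$.

It would also be useful to identify the sets $V_M$. For the square grid, Glick showed that a layer of $-1$'s ends at another full layer of $-1$'s. We expect this in general.

\begin{conj} \label{conjLayer}
For every affine $\boxtimes$ affine bigraph and every component of $U\cap\T_1$, there is a $t\geq0$ such that $Y(t)=-1$ at the generic point of the component.
\end{conj}

As an example, take the product of the affine diagrams $\hat A_1$ and $\hat D_4$. With $c=-1$, the recurrence \eqref{eqF} becomes
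\begin{displaymath}
f_i(t+1)f_i(t-1)=f_i(t)^2-\prod_{j\sim i}f_j(t),
\end{displaymath}
where $i$ runs over the vertices of $\hat D_4$. Here is a solution that starts at a layer of zeros. Three of the four leaves are given equal values.
\begin{displaymath}
\begin{array}{|c|ccccccccc|}
\hline
t & -2 & -1 & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\
\hline
\textrm{three leaves} & 0 & 1 & 1 & -2 & -3 & 5 & 5 & -25 & 0 \\
\textrm{fourth leaf} & 0 & 1 & 2 & 1 & -3 & -10 & -20 & -25 & 0 \\
\textrm{center} & 0 & 1 & 3 & 7 & 19 & 40 & 150 & 625 & 0 \\
\hline
\end{array}
\end{displaymath}
By \eqref{eqY}, we have $Y(5)=-1$, as Conjecture \ref{conjLayer} predicts.

Finally, one can ask for a partial converse to Theorem \ref{thmMain}. Suppose that $F$ preserves a rational symplectic form, that its degrees grow at most quadratically, and that every set $R(x)$ is periodic up to a finite set. Must $F$ be integrable?

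\end{document}
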